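# Arbitrary chiral switching of many-body steady states in a multicomponent Rydberg gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A slow parameter loop can switch a bistable Rydberg vapor to a steady state selected by the encircling direction. This known process is a reset: it involves two states and forgets which one was occupied. Here we show that a multicomponent Rydberg gas supports every possible form of chiral switching. For a weakly coupled mixture with $2^m$ stable steady states and three auxiliary components, and for any two maps $f,g$ of these states, we construct one loop that performs $f$ in one direction and $g$ in the other. All permutations can be performed without a jump. We also determine, at any coupling strength, when a bistable pair can be exchanged without a jump. For a positive-definite interaction matrix, this is possible exactly when the inverse matrix is frustrated, which takes at least three components. The results are proved for the mean-field optical Bloch equations, with the constructions requiring fast dephasing and strong interactions.

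## I. Introduction

Driven Rydberg gases can settle into several collective steady states under the same laser fields [1,2]. The boundaries of a bistable region, where two steady states merge, can be viewed as exceptional lines (ELs) that end at a third-order exceptional point (EP). Xie *et al.* [3] observed that a slow loop around this structure leaves a thermal vapor in the high-excitation state for one direction, and in the low-excitation state for the other. They also gave sufficient conditions for the effect. Recent reviews describe it in this two-state form [4,5].

Richer operations are known elsewhere. Loops around EPs generate non-commuting braids of eigenvalues [6], recently also in nonlinear models [7], and loops can permute the real solutions of polynomial systems [8]. Such results do not by themselves say where a dissipative system ends up, since this depends on stability. Stable states have been exchanged adiabatically in colloids [9] and manipulated in frustrated mechanical rings [10]. Interacting hysteretic elements can act as finite-state machines by jumping between states [11]. To our knowledge, none of these works determines which pairs of operations the two directions of a single loop can perform.

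In this work, we show that in a Rydberg gas there is no restriction on this pair (Theorem 2). The effect of Ref. [3] is the case of two states and two constant maps. We also find a necessary and sufficient condition for exchanging two states without a jump (Theorem 1). Only laser amplitudes and detunings are varied, while the interactions stay fixed.

We borrow several ideas. The obstruction in Theorem 1 is a no-passing argument [12], and its converse moves a localized mode around a frustrated cycle, in the spirit of Ref. [10]. Theorem 2 uses adiabatic logic with bistable elements [13], uncomputation [14], and Toffoli gates [15].

## II. Setup and theoretical model

We consider $M$ separately driven components, such as atomic species or neighboring clouds. Each has a ground state $|1\rangle$ and a Rydberg state $|2\rangle$ with population $n_j$. Its mean-field Hamiltonian is

$$H_j=\frac{\Omega_j}{2}\big(|1\rangle\langle2|+|2\rangle\langle1|\big)-\Big(\Delta_j-V_0\sum_kV_{jk}n_k\Big)|2\rangle\langle2| .$$

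Populations decay at rate $\gamma$ and coherences at rate $\Gamma$. The case $M=1$ is the standard two-level model of Rydberg bistability [1,4]. We take $V$ symmetric, positive definite and irreducible (the gas does not split into noninteracting groups), and write $K=V^{-1}$. We take $V_0>0$; the opposite sign follows by reversing the detunings.

Define $\eta=\gamma/\Gamma$, $\mu=\Gamma/V_0$, and

$$n_j=\mu x_j,\quad \rho^{(j)}_{21}=-i\sqrt{\eta\mu/2}\;p_j,\quad \Delta_j=\Gamma d_j,\quad \Omega_j=\sqrt{2\gamma\Gamma\mu}\;\omega_j .$$

With time in units of $1/\gamma$, the Lindblad equation becomes

$$\dot x_j=-x_j+\omega_j\,\mathrm{Re}\,p_j,\qquad \eta\dot p_j=-(1+iz_j)p_j+\omega_j(1-2\mu x_j),\tag{1}$$

where $u=Vx$ and $z_j=u_j-d_j$. Setting $A_j=\omega_j^2$, the steady states obey

$$x_j=\frac{A_j}{1+2\mu A_j+(u_j-d_j)^2}.\tag{2}$$

Our constructions require small $\eta$ and $\mu$. For orientation, the microwave-free fit in Ref. [3] gives a few percent for both ratios. As $\eta,\mu\to0$, Eq. (1) reduces to

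$$\dot x_j=-x_j+F_j(u_j),\qquad F_j(u)=A_jL(u-d_j),\qquad L(z)=\frac1{1+z^2}.\tag{3}$$

The Jacobian of Eq. (3) is $-SV$, with

$$S=K-\mathrm{diag}\,F_j'(u_j).$$

Since $SV$ is similar to $V^{1/2}SV^{1/2}$, a steady state is linearly stable exactly when $S>0$.

A *path* is a continuous curve of controls $(\omega,d)$, traversed in a time $T$. It *carries* a stable steady state $X$ to $X'$ if, for any neighborhood $U$ of $X'$, all solutions of Eq. (1) starting close enough to $X$ end in $U$ once $T$ is large enough. Successive paths compose. The transport is *smooth* if a continuous branch of linearly stable steady states joins $X$ to $X'$. The occupied sheet then never meets an EL, although other sheets may.

The following lemma, proved in the Supplemental Material, lets us design paths using Eq. (3).

**Lemma 1.** *Suppose Eq. (3) has a continuous branch of steady states with $S>0$ along a path. For small $\eta,\mu$, Eq. (1) has a stable branch within $O(\mu)$ of it, and the path carries its initial state smoothly to its final state. The initial neighborhood can be a ball whose radius depends only on bounds for $S^{-1}$, $V$, $K$ and the controls.*

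## III. Exchanging steady states without crossing an EL

We call $K$ *frustrated* if no choice of signs $\tau_j=\pm1$ makes $\tau_j\tau_kK_{jk}\le0$ for all $j\ne k$. By Harary's theorem [16], this is equivalent to the existence of a cycle of off-diagonal entries along which $\prod(-K_{jk})<0$. For $M=3$, the condition is $K_{12}K_{23}K_{31}>0$.

**Theorem 1.** *Consider loops based at a point where only component 1 is driven and is bistable.*

*(a) If $K$ is not frustrated, no such loop exchanges the two stable states smoothly, for any $\eta,\mu>0$. If $M\le2$, no two steady states can be exchanged smoothly at any base point.*

*(b) If $K$ is frustrated, such a loop exists for all sufficiently small $\eta,\mu$.*

*Proof of (a).* Two distinct stable branches never meet, by the implicit function theorem. Let $u,u'$ be their shifts, and put $w_j=\tau_j(u_j-u_j')$, with the signs chosen as above.

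Suppose that $w\ge0$ entrywise and $w_j=0$ for some $j$. Equation (2) gives $x_j=x_j'$. Since $x=Ku$,

$$0=\sum_{k\ne j}\tau_j\tau_kK_{jk}w_k .$$

Every term is nonpositive, so $w_k=0$ whenever $K_{jk}\neq0$. Irreducibility then forces $w=0$, which is impossible. Thus $w\ge0$ implies $w>0$, and by continuity this inequality persists along the loop.

At the base point, $x-x'$ is a multiple of the unit vector $\mathbf e_1$. A positive-definite matrix with nonpositive off-diagonal entries has a nonnegative inverse [17], so $\tau_j\tau_kV_{jk}\ge0$. After labeling the two states suitably, we therefore have $w\ge0$ initially. An exchange would end at $-w$, a contradiction.

For $M=2$, the equality $u_1=u_1'$ implies $x_1=x_1'$, and then $x_2=x_2'$ because $V_{12}\ne0$. So $u_1-u_1'$ cannot change sign. The same holds for $M=1$. ∎

*Proof of (b).* We first prescribe the difference between the two states, and then find laser parameters that produce it.

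*Step 1: a curve from $w$ to $-w$.* Let $G=(K+PI)^{-1}$ with $P\ge0$. Then $G_{jj}>0$. For large $P$, the expansion $G=I/P-K/P^2+O(P^{-3})$ shows that $G_{jk}$ has the sign of $-K_{jk}$ whenever $j\neq k$ and $K_{jk}\ne0$.

By frustration and irreducibility, there is a closed walk $1=j_0,j_1,\dots,j_n=1$ with $\prod_l(-K_{j_{l-1}j_l})<0$. Set $\chi_0=1$ and $\chi_l=-\chi_{l-1}\,\mathrm{sgn}K_{j_{l-1}j_l}$, so that $\chi_n=-1$. Define a curve $w$ as follows.

1. Take $w=G\mathbf e_1$ and raise $P$ from zero to a large value.
2. Join the points $\chi_lG\mathbf e_{j_l}$, $l=0,\dots,n$, by straight segments.
3. Take $w=-G\mathbf e_1$ and lower $P$ to zero.

Put $v=Kw$. It runs from $\mathbf e_1$ to $-\mathbf e_1$. On each piece of the curve, each component $j$ satisfies one of two conditions throughout:

$$\text{(i)}\ \ w_j\ne0,\qquad\qquad\text{(ii)}\ \ v_j=-Pw_j .$$

Indeed, on the $l$-th segment, components $j_{l-1}$ and $j_l$ have signs $\chi_{l-1}$ and $\chi_l$ at both ends, so they obey (i). All others obey (ii), because $KG=I-PG$. On the first and last pieces, component 1 obeys (i) and the others obey (ii).

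*Step 2: the controls.* We seek steady states of Eq. (3) with $x^+-x^-=\Lambda v$, and hence $u^+-u^-=\Lambda w$, for a large constant $\Lambda$.

For component $j$, call the state with the larger $x_j$ *bright* and the other *dark*. In case (ii), ties are resolved by calling the state with the smaller $u_j$ bright. Place the bright state at $z_j=1$. The dark state must then lie at

$$z_j^{\rm d}=1-\Lambda\,\mathrm{sgn}(v_j)\,w_j ,$$

which in case (ii) reads $1+\Lambda|w_j|$. Define

$$A_j=\frac{\Lambda|v_j|}{\tfrac12-L(z_j^{\rm d})},\qquad x_j^{\rm bright}=\frac{A_j}2,\qquad x_j^{\rm dark}=A_jL(z_j^{\rm d}).$$

These formulas determine $x^\pm$ and $u^\pm=Vx^\pm$. With $d_j=u_j^{\rm bright}-1$, both vectors are steady states.

In case (i), $|z_j^{\rm d}|\ge2$ for large $\Lambda$, so $A_j$ is nonnegative, continuous and $O(\Lambda)$. In case (ii), writing $y=\Lambda|w_j|$,

$$A_j=2P\,\frac{2+2y+y^2}{2+y},\qquad d_j=\min(u_j^+,u_j^-)-1,$$

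and both are continuous through $w_j=0$.

The detuning can jump only at the finitely many points where $v_j$ changes sign in case (i). There $A_j=0$, so we pause and retune $d_j$ continuously, without affecting either state.

The formulas are invariant under $w\to-w$ combined with $x^+\leftrightarrow x^-$. Hence the controls form a closed loop that exchanges the states. At its base point, only $A_1$ is nonzero.

*Step 3: stability.* The slope $F_j'=A_jL'(z_j)$ is nonpositive for $z_j\ge0$. Negative $z_j$ occurs only for dark states in case (i), where $|z_j|$ is of order $\Lambda$. There $F_j'\le2A_j/|z_j|^3=O(\Lambda^{-2})$. Thus $S\ge K-O(\Lambda^{-2})>0$ on both branches, and Lemma 1 applies. ∎

Frustration of $K$ does not require interactions of both signs. Take three equally spaced clouds with $r^{-6}$ couplings, so that $V_{jj}=1$, $V_{12}=V_{23}=\lambda$ and $V_{13}=\lambda/64$, with $0<\lambda<1/2$. Then $K_{12},K_{23}<0$, while $K_{13}$ has the sign of $\lambda^2-\lambda/64$. In the regime of Theorem 1(b), a smooth exchange is therefore possible exactly when $\lambda>1/64$.

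The proof of (a) uses only that each steady population is a function of its own shift. It thus also excludes a smooth exchange in the three-level model of Ref. [3]. For $M=1$, Eq. (3) is scalar and its flow preserves order, so it forbids an exchange even through jumps.

## IV. Programming the chiral switching

We now turn to many steady states. Let

$$K=I+\varepsilon J,\qquad J=J^{\mathsf T},\qquad J_{jj}=0,\qquad J_{jk}>0\ \ (j\ne k).$$

This describes weak cross-interactions, opposite in sign to the self-interactions. The positive numbers $J_{jk}$ are arbitrary.

**Theorem 2.** *Fix $m\ge1$, $M\ge m+2$ and $J$. For sufficiently small $\varepsilon>0$, and then sufficiently small $\eta,\mu$, Eq. (1) has a base point with exactly $2^m$ stable steady states and the following properties.*

*(a) Every permutation of these states is performed smoothly by some loop. The reversed loop performs its inverse.*

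*(b) If $M\ge m+3$, then for any two maps $f,g$ of these states to themselves, some loop carries every state $s$ to $f(s)$, while the reversed loop carries $s$ to $g(s)$.*

### Coordinates around the EP

With $\kappa=2/\sqrt3$, parametrize the controls by $b_j\ge-1$ and $h_j$, and the state by $\xi_j$:

$$A_j=\tfrac43\kappa(1+b_j),\qquad d_j=\tfrac1{\sqrt3}+\kappa\sum_kV_{jk}(1+b_k-h_k),\qquad z_j=\frac{2\xi_j-1}{\sqrt3}.$$

Then

$$F_j=\frac{\kappa(1+b_j)}{1-\xi_j+\xi_j^2},\qquad x_j=\kappa\big[1+b_j-h_j+(K\xi)_j\big].$$

The steady-state condition of Eq. (3) becomes, without approximation,

$$\psi_{b_j}(\xi_j)+\varepsilon(J\xi)_j=h_j,\qquad \psi_b(\xi)=\frac{\xi(\xi^2+b\xi-b)}{1-\xi+\xi^2},\tag{4}$$

and $S=\mathrm{diag}\,\psi'_{b_j}(\xi_j)+\varepsilon J$. Differentiation gives

$$\psi_b'(\xi)=\frac{\psi_b(\xi)}{\xi}+(1+b)\frac{\xi^2(2-\xi)}{(1-\xi+\xi^2)^2}.\tag{5}$$

An isolated component has its third-order EP at $b=h=0$. For $b>0$ and $h=0$, it has an unstable root at zero and two further roots

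$$\xi_\pm(b)=\tfrac12\big(-b\pm\sqrt{b^2+4b}\,\big).$$

Both lie below 1, so they are stable by Eq. (5). Their separation can take any positive value.

A *rest point* has $h=0$, with each component either *blank* ($b_j=-1$, laser off) or *loaded* ($b_j=1/2$). At $\varepsilon=0$ all its steady states are nondegenerate. Steady states are also bounded, since $0\le x_j\le A_j$. For small $\varepsilon$, the stable ones are therefore labeled by one bit $s_j$ per loaded component, with $0$ and $1$ denoting $\xi_-$ and $\xi_+$. The base point of Theorem 2 is a rest point with $m$ loaded components.

### Writing and erasing

We write $[Q]=1$ if the statement $Q$ holds, and $[Q]=0$ otherwise.

**Lemma 2.** *Let $B$ be the loaded set at a rest point, and let $c$ be blank. Choose weights $q_j\ge0$ and a threshold $\theta$ such that*

$$\sigma(s)=\theta-\sum_{j\in B}q_js_j\ne0\quad\text{for all }s .$$

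*For small $\varepsilon$, and then small $\eta,\mu$, a path to the rest point with loaded set $B\cup\{c\}$ carries each $s$ smoothly to $(s,[\sigma(s)>0])$. The reversed path carries $(s,s_c)$ to $s$ for either value of $s_c$. It does so smoothly when $s_c=[\sigma(s)>0]$.*

*Proof.* Zero weights can be replaced by small positive ones without changing the sign of any $\sigma(s)$. The path has three stages.

1. For $j\in B$, move $b_j$ through positive values until $\xi_+(b_j)-\xi_-(b_j)=q_j/J_{cj}$. Then set $h_c=\varepsilon\big[\theta+\sum_{j\in B}J_{cj}\xi_-(b_j)\big]$.
2. Raise $b_c$ from $-1$ to $1/2$.
3. Restore $b_j$ ($j\in B$) and $h_c$ to their rest values.

In stages 1 and 3, every stable root is simple at $\varepsilon=0$. These branches persist, with $S$ bounded below independently of $\varepsilon$.

For stage 2, fix $s$ and regard $\xi=\xi_c\in[-2,1]$ as a parameter. The implicit function theorem solves the other equations in (4). Their solutions lie within $O(\varepsilon)$ of the uncoupled roots, have $\xi$-derivatives $O(\varepsilon)$, and do not depend on $b=b_c$. The remaining equation is

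$$\psi_b(\xi)=\varepsilon\Sigma(\xi),\qquad \Sigma=\sigma(s)+O(\varepsilon),\qquad\Sigma'=O(\varepsilon).\tag{6}$$

The block of $S$ on the other components is positive definite, and its Schur complement is $\psi_b'-\varepsilon\Sigma'$.

Consider the interval $[0,1]$ if $\sigma>0$, and $[-2,0]$ if $\sigma<0$. For $-1\le b\le1/2$,

$$\psi_b(0)=0,\qquad\psi_b(1)=1,\qquad\psi_b(-2)\le-5/7 .$$

So $\psi_b-\varepsilon\Sigma$ goes from negative to positive across the chosen interval. At any zero in it, Eq. (5) gives

$$\psi_b'-\varepsilon\Sigma'\ \ge\ \frac{\varepsilon\Sigma}{\xi}-O(\varepsilon^2)\ \ge\ \frac{\varepsilon|\sigma|}{4}-O(\varepsilon^2)\ >0 .$$

Every zero is thus a strict upward crossing. It follows that the zero is unique, depends continuously on $b$, and has $S>0$.

At $b=-1$ it is the blank state. At $b=1/2$ it is close to a zero of $\psi_{1/2}$. That zero cannot be the origin, where the slope is negative, so it is $\xi_+$ for $\sigma>0$ and $\xi_-$ for $\sigma<0$.

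Lemma 1 now gives all the smooth statements. Erasure of the other value of $s_c$ is treated in the Supplemental Material. ∎

Physically, the stored bits displace the EP of component $c$, so that one path passes it on different sides for different stored states.

### All permutations

*Proof of Theorem 2(a).* Choose a target bit $t$ and $\nu\ge0$ other bits, and let $r$ be the sum of the latter. Using two blank components, with bits $\alpha$ and $\beta$, perform the following steps. To *erase* means to reverse the path that would write the stated function.

1. Write $\alpha=[\,t+r<\nu+\tfrac12\,]$.
2. Write $\beta=[\,\nu t+r+(\nu+1)\alpha<2\nu+\tfrac12\,]$.
3. Erase $t=[\,\nu\beta+r+(\nu+1)\alpha<2\nu+\tfrac12\,]$.
4. Erase $\alpha=[\,\beta+r<\nu+\tfrac12\,]$.
5. Write $t'=[\,\beta<\tfrac12\,]$ into the target component.
6. Erase $\beta=[\,t'<\tfrac12\,]$.

There are four cases:

| | $t$ | $\alpha$ | $\beta$ | $t'$ |
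|---|---|---|---|---|
| $r<\nu$ | 0 | 1 | 1 | 0 |
| $r<\nu$ | 1 | 1 | 0 | 1 |
| $r=\nu$ | 0 | 1 | 0 | 1 |
| $r=\nu$ | 1 | 0 | 1 | 0 |

The identities in steps 3, 4 and 6 hold in every row, so all erasures are smooth. The controls return to the base point, and the target is flipped exactly when all $\nu$ chosen bits equal 1.

For $\nu=0$ this is a NOT gate. For $\nu=m-1$ it transposes two adjacent vertices of the cube $\{0,1\}^m$ and fixes the rest. Conjugating by NOT gates gives the transposition along any edge. Since the cube is connected, these transpositions generate all permutations. The reversed loop follows the same branches backward. ∎

### All pairs of maps

*Proof of Theorem 2(b).* Use one further component to hold a bit that records the direction. By Lemma 2, there are paths $E_0$ and $E_1$ that write the constants 0 and 1 into it. Either path, when reversed, erases this bit whatever its value.

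By part (a), any permutation $\Pi$ of the resulting $m+1$ bits is performed by a smooth loop. Consider the loop that runs $E_0$, then $\Pi$, then $E_1$ reversed. Its two directions act as

$$s\mapsto\mathrm{pr}\,\Pi(s,0),\qquad s\mapsto\mathrm{pr}\,\Pi^{-1}(s,1),\tag{7}$$

where $\mathrm{pr}$ discards the last bit. Two choices of $\Pi$ suffice.

- For a permutation $\pi$, take $\Pi(s,0)=(\pi s,0)$ and $\Pi(s,1)=(s,1)$. Equation (7) gives the pair $(\pi,\mathrm{id})$.
- For $s\neq s'$, take the three-cycle $(s,0)\to(s',0)\to(s',1)\to(s,0)$. Equation (7) gives $(C,\mathrm{id})$, where $C$ sends $s$ to $s'$ and fixes all other states.

Every map $f$ is a composition of permutations and such merging maps. Indeed, if $f(s)=f(s')$, then $f=\tilde f\circ C$, where $\tilde f$ agrees with $f$ except that it sends $s$ to a value missed by $f$. This enlarges the image, and repetition ends at a permutation.

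Concatenation therefore realizes $(f,\mathrm{id})$ for every $f$. Reversing a loop for $(g,\mathrm{id})$ gives $(\mathrm{id},g)$. Running the two in succession gives $(f,g)$.

Only finitely many paths are involved, so one choice of $\varepsilon,\eta,\mu$ serves for all pairs. ∎

For $\Pi=\mathrm{id}$, the extra component simply travels around its EP, as in Ref. [3]. Inserting $\Pi$ transfers that chirality to the stored states. For instance, a loop can toggle a bistable pair in one direction and leave both states unchanged in the other. A smooth loop can add 1 modulo $2^m$ in one direction and subtract 1 in the other, so that the steady state counts the net number of turns.

## V. Summary

We have shown that the two directions of an adiabatic loop can perform any two operations on the $2^m$ stable steady states of a Rydberg mixture, using three auxiliary components for any $m$. Two auxiliary components suffice for the full permutation group without jumps. For one bistable pair this count is optimal, and frustration of $V^{-1}$ is the exact criterion for a smooth exchange.

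Like the theory in Ref. [3], these results are mean-field statements and neglect finite-size fluctuations. We have not computed numerical thresholds for $\varepsilon$, $\eta$, $\mu$ or $T$, and the loop for a general map may be long. The no-go result does not cover the microwave-dressed four-level model. Whether two components can exchange their states through jumps is not settled here.

## Supplemental Material

### Stability of the steady states and proof of Lemma 1

We use a composite Lyapunov function, as is standard in singular perturbation theory [18]. Define

$$p_j^*(x)=\frac{\omega_j(1-2\mu x_j)}{1+iz_j},\qquad\zeta=p-p^*,\qquad\phi_j(x)=-x_j+\omega_j\,\mathrm{Re}\,p_j^* .$$

Equation (1) is equivalent to

$$\dot x_j=\phi_j+\omega_j\,\mathrm{Re}\,\zeta_j,\qquad\dot\zeta_j=-\frac{1+iz_j}{\eta}\zeta_j-\frac{d p_j^*}{dt}.\tag{S1}$$

On bounded sets, $\phi$ differs from the vector field of Eq. (3) by $O(\mu)$, together with its first two derivatives. The implicit function theorem gives a branch $X_\mu$ of zeros of $\phi$ within $O(\mu)$ of the given one.

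Freeze the controls, and put $y=x-X_\mu$ and $W=y\cdot Vy+|\zeta|^2$. Then

$$y\cdot V\phi=-(Vy)\cdot S\,(Vy)+O(\mu|y|^2+|y|^3),\qquad |dp^*/dt|=O(|y|+|\zeta|).$$

For small $\mu$, in a ball whose radius depends only on the bounds listed in Lemma 1, we obtain

$$\dot W\le-c_1|y|^2+c_2|y||\zeta|+(c_2-2/\eta)|\zeta|^2\le-c_3W,$$

with positive constants $c_1,c_2,c_3$. The last inequality holds for small $\eta$. This proves exponential, and hence linear, stability uniformly along the branch.

Now fix $\eta,\mu$, and choose a time $t_0$ in which the frozen flow reduces $W$ by a factor of 4. As $T\to\infty$, the controls change by $o(1)$ in any window of length $t_0$, uniformly along the path. Continuous dependence on parameters gives

$$W(t+t_0)\le W(t)/4+o(1),$$

with $W$ measured from the instantaneous branch. Within the window, $W\le W(t)+o(1)$. A solution starting in a slightly smaller sublevel set of $W$ therefore stays in the ball, and ends with $W=o(1)$. This proves Lemma 1.

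As $\eta,\mu\to0$, $M$ eigenvalues of the Jacobian of Eq. (S1) tend to those of $-SV$, and the others have real parts tending to $-\infty$. Nondegenerate unstable states of Eq. (3) thus remain unstable. Together with the boundedness of steady states, this shows that Eqs. (1) and (3) have the same number of stable states at each rest point.

### Erasure across an EL

We complete Lemma 2 by following the reversed path from $(s,s_c)$, with $s_c$ arbitrary. Lemma 1 covers the reversed stage 3. Traverse stage 2 with $\omega_c$ decreasing linearly to zero.

For $j\ne c$, the amplitude $A_j$ is constant during this stage, and $d_j$ is within $O(\varepsilon)$ of a constant. As long as $x$ is bounded, Eq. (S1) gives

$$\dot x_j=\phi_j^0(x_j)+O(\varepsilon+\mu+|\zeta|),$$

where $\phi_j^0$ is the uncoupled scalar field. It has a simple stable zero $X_j$ that encodes $s_j$ or the blank state. Consider the region

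$$|x_j-X_j|\le r_1\ \ (j\ne c),\qquad-1\le x_c\le3,\qquad|\zeta|\le r_2 .$$

Choose $r_1$ small, then $r_2$ much smaller, and then $\varepsilon,\mu,\eta$ small. The solution starts in this region, and the flow points strictly inward on its boundary:

- On the faces $x_j=X_j\pm r_1$, the term $\phi_j^0$ dominates the error.
- On the faces $x_c=-1$ and $x_c=3$, the decay term dominates, because $0\le A_c\le2\kappa<3$.
- Within the region, $|dp^*/dt|\le c_4$ for large $T$. Hence $d|\zeta|/dt\le-|\zeta|/\eta+c_4$, which is negative at $|\zeta|=r_2$ once $\eta<r_2/c_4$.

The other bits are therefore preserved, whatever jump component $c$ makes. Moreover, $\dot x_c=-x_c+O(\omega_c)$, so $x_c=O(1/T)$ at the end of the stage.

In stage 1, the radius in Lemma 1 is independent of $\varepsilon$. We may thus choose $r_1,r_2$ so that the solution ends stage 2 inside that ball. The reversed stage 1 then brings it arbitrarily close to $s$ as $T\to\infty$. ∎
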